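\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=1.0in, bottom=1.0in, left=1.0in, right=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\parens}[1]{\left( #1 \right)}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\claim}[2]{\smallskip\noindent{\bf Claim #1.}~{\it #2}\par}

\title{The sharp lower bound on average degree of $k$-list-critical graphs for $k\ge 70$}
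\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $k\ge 70$, a $k$-list-critical graph other than $K_k$ has average degree at least $k-1+\frac{k-3}{2k-1}$, and that this is best possible. The proof improves the previous bounds for every $k\ge 12$. It also shows that all sufficiently large $k$-list-critical graphs have average degree at least $k-O(1/\sqrt{k})$; the previous bound for large $k$ was $k-1+\frac1{24}$. These results extend to online list coloring.
\end{abstract}

\section{Introduction}
Call a graph \emph{$k$-list-critical} when it fails to be $(k-1)$-choosable while all of its proper subgraphs are $(k-1)$-choosable. Replacing choosability by colorability or by online choosability defines \emph{$k$-critical} and \emph{online $k$-list-critical} graphs. We write $\card{G}$, $\size{G}$ and $d(G)$ for the order, size and average degree of $G$.

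How far above $k-1$ must $d(G)$ be when $G$ is $k$-list-critical and not complete? Gallai's argument \cite{Gallai} gives a gain of order $1/k$. The constant was improved by Kostochka and Stiebitz \cite{KS}, Kierstead and Rabern \cite{KR}, Cranston and Rabern \cite{CR}, Rabern \cite{R4,R}, and Bradshaw, Choi, Kostochka and Xu \cite{BCKX,BCKX2}. Recently Bradshaw \cite{B} obtained the first gain that does not tend to zero, namely $\frac1{28}$ for $k\ge47$ and $\frac1{24}$ for $k\ge352$. Table \ref{TheTable} compares the latest of these bounds with ours. Put
\[\eps(k):=\max\set{\frac{k-6}{4k+1},\ \max_{s\in\set{0,1,2,\ldots}}\parens{\frac{(s+1)(k-8)}{(s+3)k+6s+4}-\frac{2s}{k}}}.\]

\begin{MainTheorem}
Let $k\ge12$ and let $G$ be a non-complete graph that is $k$-list-critical or online $k$-list-critical. Then $d(G)\ge k-1+\min\set{\eps(k),\frac{k-3}{2k-1}}$. In particular, for $k\ge70$ we have
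\[d(G)\ge k-1+\frac{k-3}{2k-1},\]
and equality holds for the Haj\'os join of two copies of $K_k$.
\end{MainTheorem}

For $k\ge12$ we have $\eps(k)\ge\frac6{49}$, while the earlier gains are at most $\frac19$. The graphs that attain the bound are $k$-chromatic. The remaining critical graphs satisfy a stronger inequality, and proving it is our main task.

\begin{thm}\label{colorable}
Let $k\ge12$ and let $G$ be $k$-list-critical or online $k$-list-critical. If $\chi(G)\le k-1$, then
\[d(G)\ge k-1+\eps(k)\ge k-\frac{4}{\sqrt k}-\frac{10}{k}.\]
\end{thm}

Let $g_\ell(k)$ be the lower limit, as $n\to\infty$, of the least value of $d(G)-(k-1)$ over $k$-list-critical graphs $G$ with $n$ vertices. Kostochka and Yancey \cite{KY} proved that the corresponding quantity for $k$-critical graphs is $1-\frac2{k-1}$. Bradshaw \cite{B} suggested that $g_\ell(k)$ should tend to $1$ as well, and we confirm this.

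\begin{cor}\label{limit}
For $k\ge12$ we have $1-\frac4{\sqrt k}-\frac{10}k\le\eps(k)\le g_\ell(k)\le1-\frac2{k-1}$.
\end{cor}

We expect that the gain $\frac{k-3}{2k-1}$ is valid for all $k\ge4$ and that $g_\ell(k)=1-\frac2{k-1}$, but we prove neither statement. For $k\le11$ we do not improve on \cite{BCKX,BCKX2}. Unlike \cite{B,BCKX,BCKX2}, we say nothing about correspondence coloring.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
& Rabern \cite{R} & BCKX \cite{BCKX} & Bradshaw \cite{B} & Here & Here, if $\chi(G)<k$\\
$k$ & $d(G)\ge$ & $d(G)\ge$ & $d(G)\ge$ & $d(G)\ge$ & $d(G)\ge$\\
\hline
12 & 11.1061 & 11.1111 & --- & \textbf{11.1224} & 11.1224\\
15 & 14.0930 & 14.1000 & --- & \textbf{14.1475} & 14.1475\\
20 & 19.0762 & 19.0833 & --- & \textbf{19.1875} & 19.1875\\
30 & 29.0556 & 29.0588 & --- & \textbf{29.2717} & 29.2717\\
50 & 49.0358 & 49.0370 & 49.0357 & \textbf{49.4017} & 49.4017\\
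70 & 69.0264 & 69.0270 & 69.0357 & \textbf{69.4820} & 69.4841\\
100 & 99.0189 & 99.0192 & 99.0357 & \textbf{99.4874} & 99.5651\\
1000 & 999.0019 & 999.0019 & 999.0416 & \textbf{999.4987} & 999.8668\\
\hline
\end{tabular}
\end{center}
\caption{Bounds for non-complete $k$-list-critical graphs, rounded down. The bold entries for $k\ge70$ are optimal.}
\label{TheTable}
\end{table}

As in \cite{R}, we combine a kernel argument with an Alon--Tarsi argument to show that vertices of degree $k-1$ are scarce. The difficulty lies in large cliques of such vertices. If two vertices of a clique have nearly the same neighborhood, we replace one by a copy of the other. This operation is due to Kostochka and Yancey \cite{KY}. We control it with a potential function that allows short lists, as is done in \cite{BCKX,B}. If the neighborhoods are far apart, the clique has many edges to vertices of higher degree, and a reducible configuration limits the number of these edges. Finally, large sets of vertices with equal neighborhoods are handled by the kernel lemma of \cite{KernelMagic}.

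The main new idea is to carry an ordinary $(k-1)$-coloring through the induction. It keeps the copying operation from creating $K_k$ or any other $k$-chromatic graph, so the induction has no exceptional cases. Its color classes also supply the independent sets for the kernel lemma.

Throughout, $k\ge12$ is fixed and $D:=k-1$. Online choosability \cite{Schauz1,Zhu} is defined by a game on a graph $G$ with a function $f\colon V(G)\to\mathbb Z$. In each round Lister offers a set of uncolored vertices and Painter colors an independent subset of it. We say $G$ is \emph{online $f$-choosable} if $f\ge1$ and Painter can color each vertex $v$ no later than the $f(v)$-th time it is offered. This implies that $G$ is $f$-choosable. For $S\subseteq V(G)$, let $d_S(v)$ be the number of neighbors of $v$ in $S$, and for $v\in S$ put $f_S(v):=f(v)+d_S(v)-d_G(v)$.

\begin{defn}
A \emph{pair} $(G,f)$ is a nonempty graph $G$ with a function $f\colon V(G)\to\mathbb Z$ such that $f\le D$. It is \emph{irreducible} if there is no nonempty $S\subseteq V(G)$ for which $G[S]$ is online $f_S$-choosable. For an irreducible pair put
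\[\xi(v):=d_G(v)-f(v),\qquad w(v):=\xi(v)+D-f(v),\qquad W:=\sum_{v\in V(G)}w(v).\]
Taking $S=\set v$ shows that $0\le\xi(v)\le w(v)$. We call $v$ \emph{low} if $w(v)=0$, that is, if $d_G(v)=f(v)=D$. Otherwise $v$ is \emph{high}. The low and high vertices induce the graphs $\L$ and $\HH$.
\end{defn}

Two vertices are \emph{twins} if they have the same closed neighborhood and the same value of $f$. A \emph{cluster} is a class of low vertices under this relation. Low vertices $x,y$ are \emph{$s$-close} if $x\in N[y]$ and $\card{N[x]\setminus N[y]}\le s$. This relation is symmetric and depends only on the clusters of $x$ and $y$.

Suppose $G$ is properly colored with $D$ colors. The closed neighborhood $N[T]$ of a cluster $T$ has $D+1$ vertices, so it contains a set $P_T$ of two vertices with the same color. These two are nonadjacent, so they lie outside $T$.

\begin{defn}
Let $s\ge0$ be an integer. An irreducible pair is \emph{$s$-tame} if $G$ has a $D$-coloring and a choice of the sets $P_T$ such that $T'\subseteq P_T$ whenever $T,T'$ are distinct $s$-close clusters with $\card T\ge\card{T'}$.
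\end{defn}

Our bounds come from the next three lemmas, which are proved in Sections \ref{tameSection}, \ref{alphaSection} and \ref{orderSection}.

\begin{lem}\label{tameLemma}
Let $g\in\mathbb R$ and suppose every $s$-tame pair satisfies $W\ge g\card G+2s$. Then every $D$-colorable graph that is $k$-list-critical or online $k$-list-critical satisfies $2\size G\ge(D+g)\card G+2s$.
\end{lem}

\begin{lem}\label{alphaLemma}
Every irreducible pair satisfies $D\,\alpha(\L)\le W+\card G$.
\end{lem}

\begin{lem}\label{orderLemma}
Every $s$-tame pair satisfies $\card G\le\frac{s+3}{s+1}W+7\alpha(\L)$. Every $0$-tame pair also satisfies $\card G\le4W+5\alpha(\L)$.
\end{lem}

\section{Lower bounds on average degree}
Here we derive the results of the introduction from the three lemmas.

\begin{lem}\label{counting}
Let $c\ge1$ and $1\le M<D$, and suppose every $s$-tame pair satisfies $\card G\le cW+M\alpha(\L)$. If
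\[g:=\frac{D-M}{cD+M}-\frac{2s}k\ge0,\]
then every $s$-tame pair satisfies $W\ge g\card G+2s$.
\end{lem}
\begin{proof}
Put $n:=\card G$ and $\gamma:=\frac{D-M}{cD+M}$. By Lemma \ref{alphaLemma} we have $n\le cW+\frac MD(W+n)$, which rearranges to $W\ge\gamma n$. If $n<k$, then each vertex has $w(v)\ge D-f(v)\ge D-d_G(v)\ge k-n$, and so $W\ge n(k-n)\ge D\ge\gamma k$. In all cases,
\[W\ge\gamma\max\set{n,k}=\parens{g+\frac{2s}k}\max\set{n,k}\ge gn+2s.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{colorable}]
By Lemma \ref{orderLemma}, we may take $(s,c,M)$ in Lemma \ref{counting} to be $(0,4,5)$, or $\parens{s,\frac{s+3}{s+1},7}$ for any $s$. The resulting values of $g$ are the terms in the definition of $\eps(k)$, and the largest is positive. So Lemma \ref{tameLemma} gives $d(G)\ge D+\eps(k)$. For the second inequality, take $s=\ceil{\sqrt k}-3$. Then
\[1-\eps(k)\le\frac{2k+14s+12}{(s+3)k+6s+4}+\frac{2s}k\le\frac2{s+3}+\frac{14}k+\frac{2s}k\le\frac4{\sqrt k}+\frac{10}k.\qedhere\]
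\end{proof}

If a $k$-list-critical or online $k$-list-critical graph is not $D$-colorable, then it is $k$-critical. For such graphs we have the following bounds.

\begin{thm}[Dirac \cite{Dirac}; Kostochka and Yancey \cite{KY}]\label{ordinary}
If $k\ge4$ and $G$ is a non-complete $k$-critical graph, then
\[2\size G-(k-1)\card G\ge\max\set{k-3,\ \frac{k-3}{k-1}\parens{\card G-k}}.\]
\end{thm}

Sharpness comes from a classical family of $k$-critical graphs. For $m\ge2$, take $m$ disjoint copies of $K_{k-1}$ and join consecutive copies by $m-1$ pairwise disjoint edges, called \emph{links}. Form $G_m$ by adding a vertex $z$ adjacent to every vertex that is not on a link. The graph $G_2$ is the Haj\'os join of two copies of $K_k$.

\begin{lem}\label{example}
The graph $G_m$ is $k$-list-critical and online $k$-list-critical, and $d(G_m)=k-1+\frac{(m-1)(k-3)}{m(k-1)+1}$.
\end{lem}
\begin{proof}
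The vertex $z$ has degree $m(k-3)+2$ and the other $m(k-1)$ vertices have degree $D$, which gives $d(G_m)$. In a $D$-coloring, each copy of $K_{k-1}$ would contain a vertex with the color of $z$. These $m$ vertices would lie on the $m-1$ links, so two would be adjacent. Hence $\chi(G_m)>D$.

Let $H$ be a proper subgraph of $G_m$. Since $G_m-z$ is connected, each component of $H-z$ has a vertex of degree less than $D$ in $H$. List $z$ first, if it is present, and then list each component in order of decreasing distance from such a vertex. Every vertex has fewer than $D$ earlier neighbors, so Painter wins on $H$ by playing greedily in this order.
\end{proof}

\begin{proof}[Proof of Main Theorem]
If $\chi(G)\le D$, apply Theorem \ref{colorable}. Otherwise Theorem \ref{ordinary} gives $d(G)\ge k-1+\frac{k-3}{2k-1}$; use its first bound when $\card G\le2k-1$ and its second when $\card G\ge2k-1$. Taking $s=4$ gives $\eps(k)\ge\frac57-\frac{60}{7(k+4)}-\frac8k$. Since $\frac{k-3}{2k-1}<\frac12-\frac5{4k}$, we get
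\[\eps(k)-\frac{k-3}{2k-1}>\frac3{14}-\frac{60}{7(k+4)}-\frac{27}{4k}.\]
The right side increases with $k$ and exceeds $0.002$ at $k=70$. By Lemma \ref{example}, $G_2$ attains the bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
We have $\eps(k)\le\frac{D-5}D<\frac{k-3}{k-1}$, so the lower bounds follow from Theorems \ref{colorable} and \ref{ordinary}. For the upper bound, let $m\to\infty$ in Lemma \ref{example}.
\end{proof}

\section{Tame pairs}\label{tameSection}
In this section we prove Lemma \ref{tameLemma}. We need two ways of transferring a winning strategy.

\begin{lem}[Schauz \cite{Schauz1}]\label{cut}
If $G-S$ is online $f$-choosable and $G[S]$ is online $f_S$-choosable, then $G$ is online $f$-choosable.
\end{lem}

The second is an online form of the copying operation of \cite{KY}.

\begin{lem}\label{copy}
Let $xy\in E(G)$ with $d_G(y)\le f(y)$. Form $G'$ from $G-y$ by adding a vertex $x'$ with neighborhood $N[x]\setminus\set y$, and put $f(x'):=f(x)$. If $G'$ is online $f$-choosable, then so is $G$.
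\end{lem}
\begin{proof}
Painter follows a winning strategy in a side game on $G'$. When Lister offers $S$, she offers $S\setminus\set{x,y}$ in the side game. If $x\in S$, she also offers those of $x,x'$ that are still uncolored there. Let $I'$ be the reply and put $I:=I'\setminus\set{x,x'}$. In $G$ she colors $I$. She also colors $y$ if $y\in S$ and $y$ has no neighbor in $I$. She also colors $x$ if $I'$ contains $x$ or $x'$ and $y$ is not colored in this round. The resulting set is independent.

Each vertex other than $x,y$ is colored in the same round of both games. The vertex $y$ is refused only when one of its neighbors other than $x$ is colored, which happens at most $f(y)-1$ times. If $x$ is offered $f(x)$ times, then by that time both $x$ and $x'$ have been colored in the side game. They are adjacent, so this happens in two different rounds. In at least one of these rounds $y$ is not colored, so $x$ is colored in time.
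\end{proof}

Fix $s$ and $g$ as in Lemma \ref{tameLemma}. For a pair $(G,f)$, the \emph{potential} of $S\subseteq V(G)$ is
\[\rho_f(S):=\sum_{v\in S}\parens{2f(v)-D+g}-2\size{G[S]}.\]
If $U$ and $R$ partition $V(G)$ and $S\subseteq R$, then
\begin{equation}\label{split}
\rho_f(U\cup S)=\rho_f(U)+\rho_{f_R}(S).
\end{equation}

\begin{thm}\label{sparse}
Let $(G,f)$ be a pair with $\chi(G)\le D$. If $\rho_f(S)>-2s$ for every nonempty $S\subseteq V(G)$, then $G$ is online $f$-choosable.
\end{thm}
\begin{proof}
Among all counterexamples with the fewest vertices, take one in which the number of unordered pairs of twins is largest.

\claim{1}{$(G,f)$ is irreducible.}
For each nonempty $S$, the graph $G-S$ is online $f$-choosable by minimality. So the claim follows from Lemma \ref{cut}.

\claim{2}{If $\emptyset\ne U\subsetneq V(G)$, then $\rho_f(U)>0$.}
Put $R:=V(G)\setminus U$. By Claim 1, $G[R]$ is not online $f_R$-choosable. By minimality, some nonempty $S\subseteq R$ has $\rho_{f_R}(S)\le-2s$. Now \eqref{split} gives $-2s<\rho_f(U\cup S)\le\rho_f(U)-2s$.

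\claim{3}{$(G,f)$ is $s$-tame.}
Take any $D$-coloring and any choice of the sets $P_T$. Suppose $T,T'$ are distinct $s$-close clusters with $\card T\ge\card{T'}$, and there is $y\in T'\setminus P_T$. Pick $x\in T$ and form $G'$ as in Lemma \ref{copy}. We show that $(G',f)$ is a counterexample with more pairs of twins.

By Lemma \ref{copy}, $G'$ is not online $f$-choosable. The neighborhood of $x'$ has $D$ vertices and contains $P_T$. So some color is available for $x'$, and $\chi(G')\le D$.

Let $S'\subseteq V(G')$ be nonempty. If $S'$ does not contain both $x$ and $x'$, then its potential equals that of a nonempty subset of $V(G)$. Otherwise put $S:=(S'\setminus\set{x'})\cup\set y$. The potential of $S'$ in $G'$ is
\[\rho_f(S)-2\parens{\card{N[x]\cap S}-\card{N[y]\cap S}},\]
where the potential and the neighborhoods are taken in $G$. If $S=V(G)$, this equals $\rho_f(S)$. If not, it is at least $\rho_f(S)-2s$, and $\rho_f(S)>0$ by Claim 2. In every case the potential of $S'$ exceeds $-2s$.

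Twins in $G$ other than $y$ remain twins in $G'$. We lose the $\card{T'}-1$ pairs containing $y$, and we gain $\card T$ pairs containing $x'$. This contradicts the choice of $(G,f)$.

\claim{4}{$(G,f)$ does not exist.}
By Claim 3 and the assumption on $s$ and $g$, we have $\rho_f(V(G))=g\card G-W\le-2s$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tameLemma}]
Let $G$ be the given critical graph and let $f$ be constantly $D$. By Theorem \ref{sparse}, some nonempty set $U$ has $\rho_f(U)\le-2s$. Choose $U$ maximal, and suppose $R:=V(G)\setminus U$ is nonempty. By \eqref{split} and maximality, $\rho_{f_R}(S)>0$ for every nonempty $S\subseteq R$. So $G[R]$ is online $f_R$-choosable by Theorem \ref{sparse}.

If $G$ is $k$-list-critical, then from any lists of size $D$ we can color $G[U]$ and extend the coloring to $R$. If $G$ is online $k$-list-critical, then Lemma \ref{cut} shows that $G$ is online $D$-choosable. Both conclusions are impossible. Hence $U=V(G)$, and $(D+g)\card G-2\size G=\rho_f(U)\le-2s$.
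\end{proof}

\section{Bounding $\alpha(\L)$}\label{alphaSection}
This section contains our two uses of kernels. Both rest on the Main Lemma of \cite{KernelMagic}, which extends an argument from \cite{KY}.

\begin{lem}[Kierstead and Rabern \cite{KernelMagic}]\label{KRlemma}
Let $G$ be a nonempty graph and let $f\colon V(G)\to\mathbb N$ satisfy $f(v)\le d_G(v)+1$ for all $v$. If some independent set is incident with at least $\sum_{v\in V(G)}\parens{d_G(v)+1-f(v)}$ edges, then $G[S]$ is online $f_S$-choosable for some nonempty $S\subseteq V(G)$.
\end{lem}

Write $\size{A,B}$ for the number of edges between disjoint sets $A$ and $B$.

\begin{cor}\label{kernel}
Let $(G,f)$ be irreducible. If $I\subseteq S\subseteq V(G)$, with $I$ independent and $S$ nonempty, then
\[\size{I,S\setminus I}\le\card S-1+\sum_{v\in S}\xi(v).\]
\end{cor}
\begin{proof}
Take a counterexample with $S$ minimal. Then $\card S\ge2$. Each $v\in S$ has $d_S(v)>\xi(v)$, since otherwise deleting $v$ gives a smaller counterexample. So $f_S=d_S-\xi$ is positive, and Lemma \ref{KRlemma} applies to $G[S]$ and $f_S$. Its conclusion contradicts irreducibility.
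\end{proof}

\begin{proof}[Proof of Lemma \ref{alphaLemma}]
Apply Corollary \ref{kernel} with $S=V(G)$ and with $I$ a maximum independent set of $\L$.
\end{proof}

Taking $I$ inside a color class instead, we can bound the sizes of clusters.

\begin{lem}\label{clusterLemma}
Let $(G,f)$ be irreducible, and fix a $D$-coloring of $G$ and sets $P_T$. For every family $\T$ of clusters, the set $F:=\bigcup_{T\in\T}P_T$ satisfies
\[\sum_{T\in\T}\parens{\card T-1}\le\sum_{v\in F}\xi(v).\]
\end{lem}
\begin{proof}
Consider the multigraph on $F$ with one edge $P_T$ for each $T\in\T$. Summing over its components, we may assume it is connected. Then $\card F\le\card\T+1$. Also, all vertices of $F$ have the same color, so $F$ is independent in $G$. Put $B:=\bigcup_{T\in\T}T$. Each vertex of $B$ has at least two neighbors in $F$, and hence lies outside $F$. As $\xi$ vanishes on $B$, Corollary \ref{kernel} gives
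\[2\card B\le\size{F,B}\le\card B+\card F-1+\sum_{v\in F}\xi(v)\le\card B+\card\T+\sum_{v\in F}\xi(v).\qedhere\]
\end{proof}

\section{Bounding $\card G$}\label{orderSection}
It remains to prove Lemma \ref{orderLemma}. The \emph{graph polynomial} of $G$ is $\prod_{uv\in E(G)}(x_u-x_v)$, which is defined up to sign. A \emph{Gallai tree} is a connected graph whose blocks are complete graphs and odd cycles.

\begin{thm}[Alon and Tarsi \cite{AT}; Schauz \cite{Schauz2}]\label{ATthm}
If the graph polynomial of $G$ has a monomial with nonzero coefficient in which each $x_v$ has exponent less than $f(v)$, then $G$ is online $f$-choosable.
\end{thm}

\begin{thm}[Hladk\'y, Kr\'al' and Schauz \cite{HKS}]\label{degreeThm}
A connected graph $G$ that is not a Gallai tree is online $d_G$-choosable.
\end{thm}

Call a family of cliques \emph{separated} if its members are disjoint and no edge joins two of them. A set $Y$ \emph{splits} a clique $K$ if there is no $K^*\subseteq K$ with $\card{K^*}\ge\card K-2$ whose vertices all have the same neighbors in $Y$. The next lemma plays the role of the reducibility lemmas of \cite{KR} for Gallai trees containing $K_{k-1}$, but it applies to cliques of any size.

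\begin{lem}\label{reducible}
Let $(G,f)$ be irreducible and let $\K$ be a nonempty separated family of cliques in $\L$. Then there is no set $Y$ of high vertices such that
\begin{enumerate}
\item[(1)] $Y$ splits every $K\in\K$; and
\item[(2)] each $u\in Y$ has more than $2w(u)$ neighbors in $\bigcup\K$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $Y=\set{u_1,\ldots,u_m}$ is such a set, and let $r(u)$ be the number of neighbors of $u$ in $\bigcup\K$. Say that $u_i$ \emph{serves} $K$ if there are $z,z'\in K$ that have the same neighbors among $u_1,\ldots,u_{i-1}$, with $u_i$ adjacent to $z$ but not to $z'$.

\claim{1}{Each $K\in\K$ can be assigned to a vertex that serves it, so that each $u\in Y$ receives at most $\ceil{r(u)/3}$ cliques.}
If two vertices of $K$ have different neighbors in $Y$, then the first $u_i$ adjacent to exactly one of them serves $K$. So the vertices of $K$ that are adjacent to no server of $K$ all have the same neighbors in $Y$. By (1), at least three edges join $K$ to its servers. Thus, if $\K'\subseteq\K$ and $Y'$ is the set of vertices that serve a member of $\K'$, then $3\card{\K'}\le\sum_{u\in Y'}r(u)$. The claim follows from Hall's theorem, applied with $\ceil{r(u)/3}$ copies of each $u$.

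\claim{2}{With $S:=Y\cup\bigcup\K$, the graph $G[S]$ is online $f_S$-choosable.}
As $\K$ is separated, the graph polynomial of $G[S]$ is $\pm Q_Y\prod_{K\in\K}Q_K$. Here $Q_Y$ is the graph polynomial of $G[Y]$, and for $K=\set{z_1,\ldots,z_t}$,
\[Q_K:=\prod_{i<j}\parens{x_{z_i}-x_{z_j}}\cdot\prod_{j=1}^t\ \prod_{u\in N(z_j)\cap Y}\parens{x_{z_j}-x_u}.\]
Number $K$ so that $z_1,z_2$ witness that the vertex assigned to $K$ serves it. Put
\[(e_1,\ldots,e_t):=(t-2,\,t-2,\,t-3,\,\ldots,\,1,\,0).\]
We extract from $Q_K$ the coefficient of $\prod_jx_{z_j}^{d_Y(z_j)+e_j}$. The second product has degree $d_Y(z_j)$ in $x_{z_j}$. So a monomial of the Vandermonde product contributes only if its exponent vector dominates $(e_1,\ldots,e_t)$. Exactly two do, namely those with exponents $(t-1,t-2,t-3,\ldots,0)$ and $(t-2,t-1,t-3,\ldots,0)$, and they have opposite signs. The coefficient is therefore
\[\ell_K:=\sum_{u\in N(z_2)\cap Y}x_u-\sum_{u\in N(z_1)\cap Y}x_u.\]
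The exponents used are small enough, since $d_Y(z_j)+e_j<d_Y(z_j)+t-1=f_S(z_j)$.

After doing this for every $K$, we are left with $\pm Q_Y\prod_K\ell_K$. Order monomials lexicographically with $x_{u_1}>\cdots>x_{u_m}$. The leading monomial of $\ell_K$ is the variable of the vertex assigned to $K$. So $Q_Y\prod_K\ell_K$ is nonzero, and in its leading monomial $x_u$ has exponent at most $d_Y(u)+\ceil{r(u)/3}$. By (2), and since $w(u)\ge1$,
\[r(u)-\ceil{\frac{r(u)}3}=\floor{\frac{2r(u)}3}\ge\floor{\frac{4w(u)+2}3}\ge w(u)+1>\xi(u).\]
Hence this exponent is less than $d_Y(u)+r(u)-\xi(u)=f_S(u)$. Theorem \ref{ATthm} proves the claim, which contradicts irreducibility.
\end{proof}

\begin{cor}\label{marking}
Let $(G,f)$ be irreducible and let $\K$ be a separated family of cliques in $\L$. We can mark at most $2W$ edges between $\L$ and $\HH$, and choose $K^*\subseteq K$ with $\card{K^*}\ge\card K-2$ for each $K\in\K$, so that the following holds. If $x,y\in K^*$ and $u$ is a high vertex adjacent to $x$ but not to $y$, then $xu$ is marked.
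\end{cor}
\begin{proof}
Start with $Y=V(\HH)$ and with all of $\K$. Make the following moves, in any order, for as long as possible.
\begin{itemize}
\item If $Y$ does not split a remaining clique $K$, choose a set $K^*$ witnessing this, and discard $K$.
\item If $u\in Y$ has at most $2w(u)$ edges to the remaining cliques, mark these edges and remove $u$ from $Y$.
\end{itemize}
At most $2W$ edges are marked. By Lemma \ref{reducible}, every clique is eventually discarded. For $x,y,u$ as in the statement, $u$ was not in $Y$ when $K$ was discarded. So $u$ was removed while $K$ remained, and $xu$ was marked then.
\end{proof}

We also need a simple count of cutvertices. Its proof is the connected domination argument of Duchet and Meyniel \cite{DM}.

\begin{lem}\label{cutvertices}
A graph $H$ has at most $2\alpha(H)$ cutvertices.
\end{lem}
\begin{proof}
We may assume $H$ is connected. Start with $I=S=\set v$ for any vertex $v$. While some vertex $u$ is at distance two from $S$, add $u$ to both $I$ and $S$, and also add to $S$ a vertex joining $u$ to the old set $S$. At the end, $I$ is independent and $S$ is a connected dominating set of size $2\card I-1$. If $S$ missed a cutvertex $x$, it would lie in one component of $H-x$ and fail to dominate the others.
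\end{proof}

\begin{proof}[Proof of Lemma \ref{orderLemma}]
Fix a coloring and sets $P_T$ witnessing that $(G,f)$ is $s$-tame. By irreducibility and Theorem \ref{degreeThm}, each component of $\L$ is a Gallai tree. Blocks and cutvertices below refer to $\L$, and isolated vertices count as complete blocks.

For each complete block that has a non-cut vertex, put the set of its non-cut vertices in $\K$. Let $Z$ be the set of non-cut vertices in the non-complete blocks, which are odd cycles. Non-cut vertices of different blocks are nonadjacent, so $\K$ is separated. We get an independent set by taking one vertex from each member of $\K$ and at least a third of $Z$. Together with Lemma \ref{cutvertices}, this gives
\begin{equation}\label{forest}
\card\K+\frac13\card Z\le\alpha(\L)\qquad\text{and}\qquad\card\L\le\sum_{K\in\K}\card K+\card Z+2\alpha(\L).
\end{equation}
Apply Corollary \ref{marking} to $\K$. For each $K\in\K$, let $K^\circ$ be the set of vertices in $K^*$ that are $s$-close to every vertex of $K^*$.

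\claim{1}{$\sum_{K\in\K}\card{K\setminus K^\circ}\le2\card\K+\frac2{s+1}W$.}
Let $x\in K^*\setminus K^\circ$, and pick $y\in K^*$ with $\card{N[x]\setminus N[y]}\ge s+1$. The vertices $x$ and $y$ have the same closed neighborhood in $\L$, so every vertex of $N[x]\setminus N[y]$ is high. Hence $x$ is on at least $s+1$ marked edges. There are at most $2W$ marked edges, each with just one low end, and $\card{K\setminus K^*}\le2$ for each $K$.

\claim{2}{$\sum_{K\in\K}\card{K^\circ}\le3\card\K+W-\card\HH$. If $s=0$, then also $\sum_{K\in\K}\card{K^\circ}\le\card\K+W$.}
For each $K$ with $K^\circ\ne\emptyset$, choose a largest cluster $T$ meeting $K^\circ$, and let $\T$ be the family of chosen clusters. Different cliques give different clusters, since $\K$ is separated. Let $h_T$ be the number of high vertices in $P_T$. The clusters meeting $K^\circ$ are pairwise $s$-close, so tameness gives $K^\circ\subseteq T\cup P_T$. As $K^\circ$ contains only low vertices,
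\[\card{K^\circ}\le\card T+2-h_T=3+\parens{\card T-1-h_T}.\]
Put $F:=\bigcup_{T\in\T}P_T$. Low vertices have $\xi=0$, and high vertices have $w\ge\max\set{\xi,1}$. So Lemma \ref{clusterLemma} gives
\[\sum_{T\in\T}\parens{\card T-1-h_T}\le\sum_{v\in F\cap V(\HH)}\parens{\xi(v)-1}\le\sum_{v\in V(\HH)}\parens{w(v)-1}=W-\card\HH.\]
This proves the first inequality. If $s=0$, then $K^\circ\subseteq T$, so $\card{K^\circ}\le1+(\card T-1)$. The second inequality now follows directly from Lemma \ref{clusterLemma}.

\smallskip
Combining \eqref{forest} with Claim 1 and the first part of Claim 2, we get
\[\card G=\card\L+\card\HH\le\frac{s+3}{s+1}W+5\card\K+\card Z+2\alpha(\L)\le\frac{s+3}{s+1}W+7\alpha(\L).\]
When $s=0$, using the second part of Claim 2 and $\card\HH\le W$ gives
\[\card G\le4W+3\card\K+\card Z+2\alpha(\L)\le4W+5\alpha(\L).\qedhere\]
\end{proof}

\end{document}
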